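\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ide}{\mathbf{I}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bU}{\mathbf{U}}
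\allowdisplaybreaks

\title{Optimal Rates for Gibbs Sampling over General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gibbs sampler for a distribution with potential
$\sum_{i=1}^N f_i(x_i)+\sum_{i<j}\frac{\sigma_{ij}}{2\eta}\|x_i-x_j\|^2$, where $x_i\in\R^d$ and $\sigma_{ij}\ge0$ are the edge weights of a network. For strongly convex $f_i$ and a bipartite network, \citet{yuan} proved a linear rate in KL divergence that deteriorates with the size of the network. We determine the optimal non-asymptotic constant for every network, every sequence of updates and every R\'enyi order $q\ge1$. The worst case is always Gaussian, and the constant is the squared energy norm of a Gauss--Seidel matrix. We also obtain linear rates for non-convex potentials under a logarithmic Sobolev inequality, and for non-quadratic interactions. In particular, one systematic sweep contracts the KL divergence by the factor $1-1/(N\kappa)$ for every strongly log-concave target with $N$ blocks and condition number $\kappa$. The order $N\kappa$ is optimal when $\kappa\ge N+1$.
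\end{abstract}

\section{Introduction}\label{sec:intro}

Sampling from a high-dimensional distribution is a basic task in Bayesian inference and in randomized computation. When the distribution is a graphical model, the Gibbs sampler is a natural choice, since each update involves only one vertex and its neighbors. It is also the outer loop of the proximal sampler \citep{lee,chen} and of variable splitting schemes \citep{vono}. Its random-scan and two-block versions are now well understood for log-concave targets. Much less is known when many blocks are updated in a prescribed order.

In this work, we find the optimal convergence rate of the Gibbs sampler for the target
\begin{equation}\label{eq:target}
\pi(x)\propto\exp\Big(-\sum_{i=1}^N f_i(x_i)-\sum_{i<j}\frac{\sigma_{ij}}{2\eta}\|x_i-x_j\|^2\Big).
\end{equation}
Here $x_i\in\R^d$, $\eta>0$, and $\sigma_{ij}=\sigma_{ji}\ge0$ are the edge weights of an arbitrary graph without loops. \citet{yuan} studied \eqref{eq:target} for bipartite graphs and $\alpha_i$-strongly convex $f_i$. Their main theorem states that $k$ iterations multiply the Kullback--Leibler (KL) divergence by at most $e^{-kC}$, for an explicit $C$. On a graph with $n+n$ vertices and $\alpha_i=\alpha$, this $C$ is $O(\eta\alpha/n^2)$. They noted that the rate is not tight, and they asked for an analysis of general graphs and of non-convex potentials.

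Our main result, Theorem \ref{thm:main}, treats every graph and every finite sequence of updates. Let $A$ be the precision matrix of the Gaussian model $f_i=\frac{\alpha_i}{2}\|\cdot\|^2$, and let $G$ be the matrix that performs the same sequence of Gauss--Seidel updates for $A$. We show that the kernel $P$ of the sampler satisfies
\[
\KL(\mu P\|\pi)\le\|G\|_A^2\,\KL(\mu\|\pi),
\]
together with the corresponding inequality for all R\'enyi divergences of order $q>1$. The Gaussian model attains equality, so the constant cannot be improved for any graph, any order of updates or any number of steps.

We then weaken the assumptions on the target. Theorem \ref{thm:sweep} gives a linear rate on any graph from a logarithmic Sobolev inequality (LSI) and a regularity condition on the conditional distributions. It covers non-convex $f_i$. It also covers every smooth strongly log-concave target, for which we show that $O(N\kappa\log(1/\epsilon))$ sweeps reduce the KL divergence by a factor $\epsilon$. This is optimal for $\kappa\ge N+1$. On bipartite graphs, Theorem \ref{thm:lsi} gives a linear rate for \eqref{eq:target} from the LSI alone.

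Several related results have appeared since \citet{yuan}. \citet{alz} proved that the \emph{random-scan} sampler contracts the KL divergence by $1-1/(N\kappa)$ per update under strong log-concavity, and \citet{power} extended this to non-uniform selection probabilities. Such inequalities also control the deterministic scan with two blocks \citep{az}; see Remark \ref{rem:compare}. They do not cover deterministic scans with more blocks, which \citet{alz} expected to be slower in the worst case. For those scans, \citet{goyal} bound the conductance under isoperimetric assumptions, with a polynomial dependence on the dimension. \citet{blanca} prove entropy contraction on finite spaces with bounded marginals, with a constant that is exponential in the maximum degree. Earlier work on deterministic scans treats Gaussian and nearly Gaussian targets in $L^2$ \citep{amit,roberts}, or imposes a Dobrushin-type condition on the interactions \citep{marton,wangwu}. To our knowledge, neither the optimal constant for \eqref{eq:target} on general graphs, nor a dimension-free KL contraction for the systematic scan on all smooth strongly log-concave targets, was known.

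Our proofs go through hypercontractivity in the sense of \citet{nelson}. The closest precedent for Theorem \ref{thm:main} is the work of \citet{cms} and \citet{cs}. They observed that almost sure couplings control the Lipschitz constant of $\log Pu$, and they derived criteria for entropy contraction from this. We combine their observation with the power method of \citet{boyd}, and we keep one Lipschitz constant for each vertex. Theorem \ref{thm:sweep} rests on a Harnack inequality in the sense of \citet{wang}, which we prove for a Gibbs sweep. The link between such inequalities and infimal convolutions is known for diffusions \citep{bgl,bakry}.

Section \ref{sec:prelim} fixes the notation and recalls the results we use. Section \ref{sec:main} proves the optimal rate for \eqref{eq:target}. Section \ref{sec:general} treats non-convex potentials and general interactions, and Section \ref{sec:lsi} returns to bipartite graphs. Section \ref{sec:discussion} lists open questions. Appendices \ref{app:lemmas} and \ref{app:lower} contain the deferred proofs.

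\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean norm and its operator norm, and $\|v\|_M^2=v^TMv$ for $M\succeq0$. For $M\succ0$, the induced operator norm is also denoted by $\|\cdot\|_M$. Inequalities between vectors hold entrywise. For $x\in(\R^d)^N$, the symbols $x_{<i}$ and $x_{>i}$ collect the blocks before and after $x_i$. Convex functions may take the value $+\infty$, provided that they are lower semicontinuous and finite on some non-empty open set.

The conditional distribution of the $i$-th block under $\pi$, given the other blocks of $x$, is $\pi_i(\cdot|x)$. The kernel that redraws $x_i$ from it is $P_i$. Kernels act on measures from the right and on functions from the left. As an operator, $P_i$ is a conditional expectation, so it is self-adjoint in $L^2(\pi)$. We write $\|\cdot\|_p$ for the norm of $L^p(\pi)$ and $p'=p/(p-1)$.

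\subsection{Sampling Background}
The R\'enyi divergence of order $q>1$ is $R_q(\mu\|\nu)=\frac1{q-1}\log\int(\rd\mu/\rd\nu)^q\,\rd\nu$, and $R_1=\KL$. It is non-decreasing in $q$. For $M\succ0$, a distribution $\pi$ with a Lebesgue density satisfies LSI($M$) if
\[
\KL(\mu\|\pi)\le\frac12\int\Big\|\nabla\log\frac{\rd\mu}{\rd\pi}\Big\|_{M^{-1}}^2\rd\mu
\]
whenever $\rd\mu/\rd\pi$ is locally Lipschitz. We abbreviate LSI($\lambda\ide$) to LSI($\lambda$). We use three known facts. In (F1) and (F3), a general $M$ reduces to $M=\ide$ by a linear change of variables.
\begin{itemize}
\item[(F1)] If $-\log\pi-\frac12\|\cdot\|_M^2$ is convex, then $\pi$ satisfies LSI($M$) and $\mathrm{Cov}(\pi)\preceq M^{-1}$ \citep{bl,bobkovledoux}.
\item[(F2)] Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem; see \citealp{bl}).
\item[(F3)] Let $\pi$ satisfy LSI($M$), let $F$ be bounded and measurable, and for $t>0$ put $Q_tF(x)=\inf_y\{F(y)+\frac1{2t}\|x-y\|_M^2\}$. Then $\|e^{Q_tF}\|_{1+t}\le\|e^F\|_1$ \citep[Theorem 2.1]{bgl}.
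\end{itemize}

Let $K$ be a Markov kernel between Euclidean spaces and let $\gamma\in[0,1]$. We call $K$ \emph{$\gamma$-hypercontractive}, relative to $\pi$, if
\begin{equation}\label{eq:hc}
\|Kh\|_{L^q(\pi)}\le\|h\|_{L^p(\pi K)}\qquad\text{for all $h$ and all $p,q\in(1,\infty)$ with } p-1\ge\gamma(q-1).
\end{equation}
By Jensen's inequality, every kernel is $1$-hypercontractive. The next lemma collects standard properties of this notion.

\begin{lemma}\label{lem:hc}
\begin{itemize}
\item[(a)] It suffices to check \eqref{eq:hc} for $p-1>\gamma(q-1)$ and for bounded Lipschitz $h$ with $\inf h>0$.
\item[(b)] The adjoint of a $\gamma$-hypercontractive kernel is $\gamma$-hypercontractive. The composition of a $\gamma_1$- and a $\gamma_2$-hypercontractive kernel is $\gamma_1\gamma_2$-hypercontractive.
\item[(c)] Let $\pi P=\pi$ and let $P$ be $\gamma$-hypercontractive. For $q\ge1$, $p=1+\gamma(q-1)$ and $R_p(\mu\|\pi)<\infty$,
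\begin{equation}\label{eq:renyi}
\frac1qR_q(\mu P\|\pi)\le\frac\gamma p\,R_p(\mu\|\pi).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix \ref{app:hc}.
\end{proof}

For $q=1$, \eqref{eq:renyi} is the contraction $\KL(\mu P\|\pi)\le\gamma\KL(\mu\|\pi)$. For $q>1$, it implies $R_q(\mu P\|\pi)\le q\gamma R_q(\mu\|\pi)$.

All our lower bounds use translates of a Gaussian target $\pi=\mN(0,\bA^{-1})$. Let $\mathbf G_ix$ be obtained from $x$ by minimizing $\|x\|_{\bA}$ over the $i$-th block. Then $P_i$ maps $x$ to $\mathbf G_ix$ plus a noise whose law does not depend on $x$. Since $\mathbf G_i$ is linear and $\pi P_i=\pi$,
\begin{equation}\label{eq:gauss}
\mN(m,\bA^{-1})P_i=\mN(\mathbf G_im,\bA^{-1}),\qquad\text{while}\qquad
\frac1qR_q\big(\mN(m,\bA^{-1})\,\|\,\pi\big)=\frac12\|m\|_{\bA}^2\quad(q\ge1).
\end{equation}

\section{Gibbs sampling over general graphs}\label{sec:main}

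\begin{assumption}\label{as:convex}
Each $f_i-\frac{\alpha_i}2\|\cdot\|^2$ is convex, for some $\alpha_i\in\R$. With
\[
w_{ij}=\sigma_{ij}/\eta,\qquad w_i=\sum_jw_{ij},\qquad a_i=\alpha_i+w_i,\qquad W=(w_{ij}),\qquad D=\mathrm{diag}(a_i),
\]
the $N\times N$ matrix $A=D-W$ is positive definite.
\end{assumption}

The matrix $A$ is $\mathrm{diag}(\alpha_i)$ plus the Laplacian of the weighted graph. It is positive definite when all $\alpha_i>0$, which is the setting of \citet{yuan}, but some $\alpha_i$ may be zero or negative. No smoothness is assumed. We analyze Algorithm \ref{alg:gibbs}, in which vertices may be visited in any order and with repetitions. Consecutive updates at pairwise non-adjacent vertices can be run in parallel.

\begin{algorithm}[H]
\caption{A Gibbs sampler over a general graph}\label{alg:gibbs}
\begin{algorithmic}
\STATE \textbf{Input:} a schedule $i_1,\dots,i_T\in\{1,\dots,N\}$ and an initial sample $x\sim\mu$
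\FOR{$t\leftarrow1,\dots,T$}
\STATE With $i=i_t$, replace $x_i$ by a sample from $\pi_i(u|x)\propto\exp\big[-f_i(u)-\sum_j\frac{w_{ij}}2\|u-x_j\|^2\big]$.
\ENDFOR
\STATE \textbf{Output:} $x\sim\mu P$, where $P=P_{i_1}\cdots P_{i_T}$
\end{algorithmic}
\end{algorithm}

To the schedule we attach the $N\times N$ matrices
\[
G_i=\ide-a_i^{-1}e_ie_i^TA,\qquad G=G_{i_T}\cdots G_{i_1},\qquad\bar G=G_{i_1}\cdots G_{i_T}.
\]
The matrix $G_i$ replaces the $i$-th entry of a vector $\delta$ by $a_i^{-1}\sum_jw_{ij}\delta_j$, so its entries are non-negative. It is also an orthogonal projection for the inner product defined by $A$. Hence $\bar G$ is the adjoint of $G$ for that inner product, and
\begin{equation}\label{eq:radius}
\text{the spectral radius of }G\bar G\text{ equals }\|G\|_A^2\le1.
\end{equation}

We first show that $G_i$ governs the effect of $P_i$ on the regularity of a function. This uses a known coupling estimate; see, e.g., \citet{kmp}.

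\begin{lemma}\label{lem:coupling}
Let $\phi$ be convex, let $a>0$, and let $\nu_\xi(u)\propto\exp(-\phi(u)-\frac a2\|u\|^2+\langle\xi,u\rangle)$. For any $\xi,\xi'\in\R^d$, there is a coupling $(Z,Z')$ of $\nu_\xi$ and $\nu_{\xi'}$ with $\|Z-Z'\|\le\|\xi-\xi'\|/a$ almost surely.
\end{lemma}
\begin{proof}
One couples two Langevin diffusions synchronously. The details are in Appendix \ref{app:coupling}.
\end{proof}

For $c\in[0,\infty)^N$, let $\mL(c)$ be the set of functions $u:(\R^d)^N\to(0,\infty)$ such that
\[
|\log u(x)-\log u(y)|\le\sum_jc_j\|x_j-y_j\|\qquad\text{for all }x,y.
\]
Under Assumption \ref{as:convex}, $\pi$ and all $\pi_i(\cdot|x)$ are strongly log-concave. Every power of such a function is therefore integrable against them.

\begin{lemma}\label{lem:lip}
Under Assumption \ref{as:convex}, $P_i$ maps $\mL(c)$ into $\mL(G_i^Tc)$. Consequently, $P$ maps $\mL(c)$ into $\mL(G^Tc)$, and its adjoint $P^*=P_{i_T}\cdots P_{i_1}$ maps $\mL(c)$ into $\mL(\bar G^Tc)$.
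\end{lemma}
\begin{proof}
Fix $x,y$ and put $\delta_j=\|x_j-y_j\|$. The distribution $\pi_i(\cdot|x)$ has the form $\nu_\xi$ with $a=a_i$ and $\xi=\sum_jw_{ij}x_j$. By Lemma \ref{lem:coupling}, we can couple $x'\sim P_i(x,\cdot)$ and $y'\sim P_i(y,\cdot)$ so that $\|x'_j-y'_j\|\le(G_i\delta)_j$ for all $j$, almost surely. For $u\in\mL(c)$, this gives $u(x')\le e^{c^TG_i\delta}u(y')$. Taking expectations yields $P_iu(x)\le e^{c^TG_i\delta}P_iu(y)$, and $x$ and $y$ may be exchanged. The other two claims follow by composition.
\end{proof}

We can now state the main result.

\begin{theorem}[Optimal rate on every network]\label{thm:main}
Under Assumption \ref{as:convex}, for every schedule, the kernel $P$ of Algorithm \ref{alg:gibbs} is $\gamma$-hypercontractive with
\[
\gamma=\|G\|_A^2.
\]
Thus \eqref{eq:renyi} holds for all $q\ge1$, and in particular $\KL(\mu P\|\pi)\le\|G\|_A^2\,\KL(\mu\|\pi)$ whenever $\KL(\mu\|\pi)<\infty$. If $f_i=\frac{\alpha_i}2\|\cdot\|^2$ for all $i$, then some $\mu\ne\pi$ gives equality in \eqref{eq:renyi} for every $q\ge1$.
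\end{theorem}
\begin{proof}
Fix $p,q\in(1,\infty)$ with $p-1>\gamma(q-1)$, and put $J(u)=\|Pu\|_q/\|u\|_p$. A bounded Lipschitz function with a positive infimum lies in some $\mL(c)$. By Lemma \ref{lem:hc}(a), it is therefore enough to show that $J(u)\le1$ for $u\in\mL(c)$. Define
\[
v=(Pu)^{q-1},\qquad u^+=(P^*v)^{1/(p-1)}.
\]
We show that the map $u\mapsto u^+$ does not decrease $J$, and that its iterates approach a constant.

The pairs $(v,Pu)$ and $(P^*v,u^+)$ give equality in H\"older's inequality. With inner products taken in $L^2(\pi)$, it follows that
\begin{align*}
\|v\|_{q'}\|Pu\|_q&=\langle v,Pu\rangle=\langle P^*v,u\rangle\le\|P^*v\|_{p'}\|u\|_p,\\
\|P^*v\|_{p'}\|u^+\|_p&=\langle P^*v,u^+\rangle=\langle v,Pu^+\rangle\le\|v\|_{q'}\|Pu^+\|_q.
\end{align*}
Hence
\begin{equation}\label{eq:monotone}
J(u)\le\frac{\|P^*v\|_{p'}}{\|v\|_{q'}}\le J(u^+).
\end{equation}

By Lemma \ref{lem:lip}, $v\in\mL((q-1)G^Tc)$ and $u^+\in\mL(\Gamma c)$, where
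\[
\Gamma=\frac{q-1}{p-1}\,(G\bar G)^T.
\]
By \eqref{eq:radius}, the spectral radius of $\Gamma$ is $\gamma(q-1)/(p-1)<1$. Let $u_0=u$ and $u_{n+1}=u_n^+/u_n^+(0)$. Multiplication by a positive constant changes neither $J$ nor membership in $\mL(\cdot)$. Thus $u_n\in\mL(\Gamma^nc)$, and for $n\ge1$,
\[
e^{-\epsilon_n\|x\|}\le u_n(x)\le e^{\epsilon_n\|x\|},\qquad\epsilon_n=\|\Gamma^nc\|\to0.
\]
Dominated convergence gives $\|u_n\|_p\to1$ and $\|u_n\|_q\to1$. By \eqref{eq:monotone} and Jensen's inequality,
\[
J(u)\le J(u_n)\le\frac{\|u_n\|_q}{\|u_n\|_p}\longrightarrow1.
\]
This proves that $P$ is $\gamma$-hypercontractive, and Lemma \ref{lem:hc}(c) gives \eqref{eq:renyi}.

Finally, let $f_i=\frac{\alpha_i}2\|\cdot\|^2$. Then $\pi=\mN(0,\bA^{-1})$ with $\bA=A\otimes\ide$, and $\mathbf G_i=G_i\otimes\ide$. Choose $z\in\R^N$ with $\|z\|_A=1$ and $\|Gz\|_A^2=\gamma$, and a unit vector $e\in\R^d$. For $\mu=\mN(z\otimes e,\bA^{-1})$, both sides of \eqref{eq:renyi} equal $\gamma/2$ by \eqref{eq:gauss}.
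\end{proof}

If a fixed sweep with matrix $G$ is repeated $k$ times, the constant is $\|G^k\|_A^2$. Its $k$-th root tends to the squared spectral radius of $G$. That spectral radius is the $L^2$ rate found by \citet{roberts} for Gaussian targets.

We next express the constant through the spectral radius $\rho$ of $D^{-1}W$. This matrix is non-negative and is similar to $D^{-1/2}WD^{-1/2}\prec\ide$, so $\rho<1$ by the Perron--Frobenius theorem. Its row sums give $\rho\le\max_iw_i/a_i$.

\begin{corollary}[Arbitrary sweeps]\label{cor:sweeps}
Under Assumption \ref{as:convex}, suppose that the schedule splits into $k$ consecutive segments, each of which visits every vertex. Then $\|G\|_A^2\le\rho^{2k}$.
\end{corollary}
\begin{proof}
Joining the Perron vectors of the connected components gives a vector $z$ with positive entries and $D^{-1}Wz\le\rho z$. If $0\le\delta\le sz$ for a scalar $s$, then $G_i\delta\le sz$ and $(G_i\delta)_i\le\rho sz_i$. A segment, read in either direction, therefore maps $\delta$ to a vector bounded by $\rho sz$. Hence $G\bar Gz\le\rho^{2k}z$. As $G\bar G$ is non-negative, its spectral radius is at most $\rho^{2k}$, and \eqref{eq:radius} applies.
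\end{proof}

When all $\alpha_i>0$, it thus takes $O\big((1+\max_iw_i/\alpha_i)\log(1/\epsilon)\big)$ sweeps to reduce the KL divergence by a factor $\epsilon$. The bound involves neither $N$ nor $d$, and the order may change from one sweep to the next.

Now let the graph be bipartite with at least one edge, and let $\bX$ and $\bY$ collect the variables on its two sides. Let $P_\bX$ and $P_\bY$ be the products of the $P_i$ over each side. They redraw a whole side given the other. The sampler of \citet{yuan} starts from $\bX^0\sim\mu_0^\bX$, and then draws $\bY^k$ given $\bX^k$ and $\bX^{k+1}$ given $\bY^k$. The law $\mu_k$ of $(\bX^k,\bY^k)$ satisfies
\begin{equation}\label{eq:alternating}
\mu_k=\mu_0(P_\bY P_\bX P_\bY)^k,\qquad R_p(\mu_0\|\pi)=R_p(\mu_0^\bX\|\pi^\bX),
\end{equation}
because $\bY$ has the same conditional law given $\bX$ under $\mu_k$ and under $\pi$.

\begin{corollary}[Bipartite graphs]\label{cor:bip}
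Under Assumption \ref{as:convex}, for $k\ge1$, $q\ge1$ and $p=1+\rho^{4k}(q-1)$,
\[
\frac1qR_q(\mu_k\|\pi)\le\frac{\rho^{4k}}p\,R_p(\mu_0^\bX\|\pi^\bX).
\]
If $f_i=\frac{\alpha_i}2\|\cdot\|^2$ for all $i$, then some $\mu_0^\bX\ne\pi^\bX$ gives equality for all $k$ and $q$.
\end{corollary}
\begin{proof}
Let $B$ be the block of $W$ with rows on the $\bX$ side and columns on the $\bY$ side. The $G_i$ on one side commute, and their products are the $A$-orthogonal projections
\[
G_\bX(s,t)=(D_\bX^{-1}Bt,\,t),\qquad G_\bY(s,t)=(s,\,D_\bY^{-1}B^Ts).
\]
The matrix $G_\bY G_\bX G_\bY$ is block triangular, with diagonal blocks $D_\bX^{-1}BD_\bY^{-1}B^T$ and $0$. The first block has the same spectral radius as $(D^{-1}W)^2$, namely $\rho^2$. Since $G_\bY G_\bX G_\bY$ is $A$-self-adjoint, $\|(G_\bY G_\bX G_\bY)^k\|_A^2=\rho^{4k}$. The inequality follows from \eqref{eq:alternating} and Theorem \ref{thm:main}.

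An eigenvector $z$ for the eigenvalue $\rho^2>0$ satisfies $G_\bY z=z$. In the Gaussian case, $\mu_0=\mN(z\otimes e,\bA^{-1})$ therefore satisfies $\mu_0P_\bY=\mu_0$ and is an admissible initial law. It gives equality by \eqref{eq:gauss}.
\end{proof}

\begin{remark}[Comparison with earlier rates]\label{rem:compare}
For two vertices and $\sigma_{12}=1$, we have $\rho^{-2}=(1+\eta\alpha_1)(1+\eta\alpha_2)$, and the case $q=1$ is the two-node theorem of \citet{yuan}. On an $r$-regular bipartite graph with $n+n$ vertices, unit weights $\sigma_{ij}$ and $\alpha_i=\alpha$, the exponent in their main theorem satisfies
\[
C\le\frac{2\eta\alpha}n\int_0^1\frac{\rd t}{n^2(1-t)^2+t^2}<\frac{4\eta\alpha}{n^2},
\]
whereas the optimal exponent is $4\log(1+\eta\alpha/r)$.

The case $q=1$ of Corollary \ref{cor:bip} is also within reach of later work. After each $x_i$ is rescaled by $\sqrt{a_i}$, the two-block inequality of \citet[Theorem 3.1]{alz} gives $\rho^{2k}$. The weighted inequality of \citet[Theorem 2]{power} gives $\rho^{4k}$ when one weight tends to zero. Both deductions need the chain to have only two blocks. The criterion of \citet{cs}, combined with Lemma \ref{lem:coupling} and a suitable metric, is another possible route to KL bounds on general graphs. None of these results concerns $q>1$.
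\end{remark}

\section{Convergence analysis for non-convex potentials and general interactions}\label{sec:general}

\begin{assumption}\label{as:general}
The distribution $\pi$ on $(\R^d)^N$ satisfies LSI($M$), and its conditional densities $\pi_i(\cdot|x)$ are defined for all $x$. There are matrices $S_i\succeq0$ and a number $\theta\ge0$ such that
\begin{equation}\label{eq:local}
R_r\big(\pi_i(\cdot|x)\,\|\,\pi_i(\cdot|y)\big)\le\frac r2\|x_{<i}-y_{<i}\|_{S_i}^2\qquad\text{whenever $r>1$ and }x_{>i}=y_{>i},
\end{equation}
and $\sum_i\|v_{<i}\|_{S_i}^2\le\theta\|v\|_M^2$ for all $v$.
\end{assumption}

In this section, $\pi$ need not have the form \eqref{eq:target}, and $P=P_1\cdots P_N$ is one systematic sweep. The couplings of Section \ref{sec:main} need not contract here. We use the fact that the output of a sweep depends regularly on its starting point, and the following lemma turns this regularity into a rate.

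\begin{lemma}\label{lem:harnack}
Let $\pi$ satisfy LSI($M$), and let $K$ be a Markov kernel such that
\[
R_r\big(K(x,\cdot)\,\|\,K(y,\cdot)\big)\le\frac{r\theta}2\|x-y\|_M^2\qquad\text{for all $x,y$ and all }r>1.
\]
Then $K$ is $\frac\theta{1+\theta}$-hypercontractive.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:hc}(a), we may assume that $\theta>0$ and that $h$ is bounded with $\inf h>0$. Fix $p>1$, and put $t=1/(p'\theta)$ and $F=\log K(h^p)$. H\"older's inequality gives the Harnack inequality
\[
(Kh(x))^p\le K(h^p)(y)\,\exp R_{p'}\big(K(x,\cdot)\|K(y,\cdot)\big)\le\exp\Big(F(y)+\frac1{2t}\|x-y\|_M^2\Big).
\]
(See \citet{ac} for this duality.) Minimizing over $y$, we get $(Kh)^p\le e^{Q_tF}$. By (F3),
\[
\|Kh\|_{p(1+t)}^p\le\|e^{Q_tF}\|_{1+t}\le\int K(h^p)\,\rd\pi=\|h\|_{L^p(\pi K)}^p.
\]
The exponent $q=p(1+t)$ satisfies $p-1=\frac\theta{1+\theta}(q-1)$. Smaller $q$ follow from the monotonicity of $L^q$ norms.
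\end{proof}

\begin{theorem}[Systematic scan under an LSI]\label{thm:sweep}
Under Assumption \ref{as:general}, $P^k$ is $\gamma$-hypercontractive with $\gamma=(\frac\theta{1+\theta})^k$. Thus $P^k$ satisfies \eqref{eq:renyi}, and for $\KL(\mu\|\pi)<\infty$,
\[
\KL(\mu P^k\|\pi)\le\Big(1-\frac1{1+\theta}\Big)^k\KL(\mu\|\pi).
\]
\end{theorem}
\begin{proof}
The adjoint $P^*=P_N\cdots P_1$ updates the blocks in decreasing order. Its transition density is
\[
P^*(x,z)=\prod_{i=1}^N\pi_i(z_i\,|\,x_{<i},z_{>i}).
\]
We argue as in the composition rule for R\'enyi divergences \citep{bun}. For $r>1$,
\[
e^{(r-1)R_r(P^*(x,\cdot)\|P^*(y,\cdot))}=\int\prod_{i=1}^N\pi_i(z_i|x_{<i},z_{>i})^r\,\pi_i(z_i|y_{<i},z_{>i})^{1-r}\,\rd z.
\]
The $i$-th factor does not involve $z_{<i}$. By \eqref{eq:local}, its integral over $z_i$ is at most $\exp\big(\frac{r(r-1)}2\|x_{<i}-y_{<i}\|_{S_i}^2\big)$, whatever the value of $z_{>i}$. Integrating over $z_1,z_2,\dots,z_N$ in this order gives
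\[
R_r\big(P^*(x,\cdot)\|P^*(y,\cdot)\big)\le\frac r2\sum_i\|x_{<i}-y_{<i}\|_{S_i}^2\le\frac{r\theta}2\|x-y\|_M^2.
\]
By Lemma \ref{lem:harnack}, $P^*$ is $\frac\theta{1+\theta}$-hypercontractive. Parts (b) and (c) of Lemma \ref{lem:hc} finish the proof.
\end{proof}

For quadratic interactions, \eqref{eq:local} is a statement about exponential tilts. Let $\phi$ be convex and $C\succ0$. Let $\nu_\xi\propto\exp(-\phi-\frac12\|\cdot\|_C^2+\langle\xi,\cdot\rangle)$, with log-normalizer $\Lambda(\xi)$. By (F1), $\nabla^2\Lambda(\xi)=\mathrm{Cov}(\nu_\xi)\preceq C^{-1}$. A second-order expansion of $\Lambda$ at $\xi$ then gives
\begin{equation}\label{eq:tilt}
R_r(\nu_\xi\|\nu_{\xi'})=\frac{\Lambda(r\xi+(1-r)\xi')+(r-1)\Lambda(\xi')-r\Lambda(\xi)}{r-1}\le\frac r2\|\xi-\xi'\|_{C^{-1}}^2.
\end{equation}

\begin{corollary}[Non-convex potentials on any graph]\label{cor:nonconvex}
Suppose that the target \eqref{eq:target} satisfies LSI($\lambda$), and that each $f_i-\frac{\alpha_i}2\|\cdot\|^2$ is convex with $a_i=\alpha_i+w_i>0$. The matrix $A$ may be indefinite. Then Theorem \ref{thm:sweep} applies with
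\[
\theta=\frac1\lambda\max_j\sum_i\frac{w_{ij}w_i}{a_i}.
\]
In particular, $\theta\le2\max_iw_i/\lambda$ if $\alpha_i\ge-w_i/2$ for all $i$.
\end{corollary}
\begin{proof}
By \eqref{eq:tilt}, condition \eqref{eq:local} holds with $\|v_{<i}\|_{S_i}^2=a_i^{-1}\|\sum_{j<i}w_{ij}v_j\|^2$. By the Cauchy--Schwarz inequality, this is at most $\frac{w_i}{a_i}\sum_jw_{ij}\|v_j\|^2$. Summing over $i$ gives at most $\theta\lambda\|v\|^2$.
\end{proof}

The next example shows that the constant in Theorem \ref{thm:sweep} is attained. It also extends the one-sweep case of Theorem \ref{thm:main} to signed and matrix-valued couplings.

\begin{example}\label{ex:signed}
Let $\pi\propto\exp(-\frac12\|x\|_\bA^2-\sum_i\phi_i(x_i))$, with convex $\phi_i$ and any $\bA\succ0$. Write $\bA=\bD+\bU+\bU^T$, with $\bD$ block diagonal and $\bU$ strictly block upper triangular. By \eqref{eq:tilt}, condition \eqref{eq:local} holds with $\sum_i\|v_{<i}\|_{S_i}^2=\|\bD^{-1/2}\bU^Tv\|^2$. By (F1), Assumption \ref{as:general} holds with
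\[
M=\bA,\qquad\theta=\|\bA^{-1/2}\bU\bD^{-1/2}\|^2.
\]
Now let $\phi_i=0$. By \eqref{eq:gauss}, a sweep maps the mean $m$ to the solution $m^+$ of $(\bD+\bU^T)m^++\bU m=0$. The increment $s=m^+-m=-(\bD+\bU^T)^{-1}\bA m$ can be any vector, and $\bA m^+=\bU s$. Each update is an $\bA$-orthogonal projection, so
\[
\|m\|_\bA^2-\|m^+\|_\bA^2=\|s\|_\bD^2,\qquad\|m^+\|_\bA^2=\|\bA^{-1/2}\bU s\|^2.
\]
The maximum of $\|m^+\|_\bA^2/\|m\|_\bA^2$ is therefore exactly $\theta/(1+\theta)$. This formula is a case of the identity of \citet{xz}.
\end{example}

We turn to general interactions. Given a graph on $\{1,\dots,N\}$, let $\Delta$ be the largest number of neighbors of a vertex that come after it in the sweep.

\begin{theorem}[Strongly log-concave targets]\label{thm:logconcave}
Let $\pi\propto\exp(-H(x)-\sum_i\phi_i(x_i))$, where the $\phi_i$ are convex and $H$ is $\lambda$-strongly convex with an $L$-Lipschitz gradient. Put $\kappa=L/\lambda$. Suppose that each $\pi_i(\cdot|x)$ depends only on the neighbors of $i$. Then Theorem \ref{thm:sweep} applies with $\theta=\Delta(\kappa-1)$. In particular,
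\[
\KL(\mu P^k\|\pi)\le\Big(1-\frac1{1+\Delta(\kappa-1)}\Big)^k\KL(\mu\|\pi).
\]
\end{theorem}
\begin{proof}
By (F1), $\pi$ satisfies LSI($\lambda$). Fix $i$. In this proof, $x$ and $y$ denote values of the blocks other than $i$, and $u$ denotes the $i$-th block. Then
\[
\pi_i(u|x)=e^{V(x)-H(x,u)-\phi_i(u)},\qquad V(x)=-\log\int e^{-H(x,u)-\phi_i(u)}\,\rd u.
\]
The function $H(x,u)+\phi_i(u)-\frac\lambda2\|x\|^2$ is jointly convex, so $V$ is $\lambda$-strongly convex by (F2).

Let $r>1$, $z=x+(r-1)(x-y)$ and $s=\frac{r(r-1)}2\|x-y\|^2$. We apply the smoothness of $H$ and the strong convexity of $V$ at the point $x$. The linear terms cancel because $(z-x)+(r-1)(y-x)=0$, and we obtain
\begin{align*}
H(z,u)+(r-1)H(y,u)-rH(x,u)&\le Ls,\\
V(z)+(r-1)V(y)-rV(x)&\ge\lambda s.
\end{align*}
Therefore
\begin{align*}
\int\pi_i(u|x)^r\pi_i(u|y)^{1-r}\,\rd u
&=e^{rV(x)-(r-1)V(y)}\int e^{(r-1)H(y,u)-rH(x,u)-\phi_i(u)}\,\rd u\\
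&\le e^{rV(x)-(r-1)V(y)-V(z)+Ls}\le e^{(L-\lambda)s}.
\end{align*}
That is, $R_r(\pi_i(\cdot|x)\|\pi_i(\cdot|y))\le\frac r2(L-\lambda)\|x-y\|^2$. Replacing $y_j$ by $x_j$ at every non-neighbor $j$ of $i$ does not change the left-hand side. Hence \eqref{eq:local} holds with
\[
\|v_{<i}\|_{S_i}^2=(L-\lambda)\sum_{j<i,\ j\sim i}\|v_j\|^2.
\]
Each $j$ occurs for at most $\Delta$ values of $i$. The sum over $i$ is thus at most $\Delta(\kappa-1)\lambda\|v\|^2$.
\end{proof}

The complete graph is always admissible and has $\Delta=N-1$. A sweep therefore contracts the KL divergence by $1-1/(N\kappa)$ with no structural assumption. On a tree, updating children before parents gives $\Delta=1$ and the factor $1-1/\kappa$, whatever the degrees.

The factor $N$ cannot be removed in general. The following example was used by \citet{sunye} for cyclic coordinate descent.

\begin{proposition}\label{prop:lower}
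Let $N\ge16$, $\kappa\ge N+1$, $d=1$, and $\pi=\mN(0,\bA^{-1})$ with $\bA=\ide+\frac{\kappa-1}N\mathbf 1\mathbf 1^T$. This target has condition number $\kappa$. For every $k$, there is a $\mu$ with $0<\KL(\mu\|\pi)<\infty$ and
\[
\KL(\mu P^k\|\pi)\ge\Big(1+\frac{128}{N(\kappa-1)}\Big)^{-k}\KL(\mu\|\pi).
\]
\end{proposition}
\begin{proof}
We exhibit an eigenvalue of the Gauss--Seidel matrix that is close to the unit circle. The argument is given in Appendix \ref{app:lower}.
\end{proof}

In this range, the worst-case number of sweeps needed to reduce the KL divergence by a factor $\epsilon\le1/2$ is $\Theta(N\kappa\log(1/\epsilon))$. The random scan needs the equivalent of $O(\kappa\log(1/\epsilon))$ sweeps \citep{alz}. This confirms and quantifies the gap that those authors expected.

\section{Bipartite graphs without convexity}\label{sec:lsi}

\begin{assumption}\label{as:lsi}
The graph is bipartite with at least one edge, the $f_i$ are measurable, and \eqref{eq:target} is a probability distribution that satisfies LSI($\lambda$).
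\end{assumption}

Corollary \ref{cor:nonconvex} still requires a lower bound on the curvature of each $f_i$. On a bipartite graph this can be dropped. We use a Gaussian auxiliary variable that makes the vertices conditionally independent. This is the Hubbard--Stratonovich transform, as used for spin systems by \citet{bb}. The operator $KK^*$ below is a proximal sampler step, and its constant has the form found by \citet{chen}. As before, $\mu_k$ is given by \eqref{eq:alternating}.

\begin{theorem}[Convergence under an LSI alone]\label{thm:lsi}
Under Assumption \ref{as:lsi}, let $b=\|W\|\le\max_iw_i$ and $\gamma=(1+\frac\lambda{2b})^{-4k}$. For $q\ge1$ and $p=1+\gamma(q-1)$,
\[
\frac1qR_q(\mu_k\|\pi)\le\frac\gamma p\,R_p(\mu_0^\bX\|\pi^\bX).
\]
In particular, $\KL(\mu_k\|\pi)\le(1+\frac\lambda{2b})^{-4k}\KL(\mu_0^\bX\|\pi^\bX)$.
\end{theorem}
\begin{proof}
Let $\Sigma=(W+b\ide)\otimes\ide$, so that $0\preceq\Sigma\preceq2b\ide$, and let $K(x,\cdot)=\mN(\Sigma^{1/2}x,\ide)$. Then
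\[
R_r\big(K(x,\cdot)\|K(y,\cdot)\big)=\frac r2\|x-y\|_\Sigma^2\le\frac r2\cdot\frac{2b}\lambda\cdot\lambda\|x-y\|^2.
\]
By Lemma \ref{lem:harnack}, $K$ is $\gamma_0$-hypercontractive with $\gamma_0=(1+\frac\lambda{2b})^{-1}$. By Lemma \ref{lem:hc}(b), $KK^*$ is $\gamma_0^2$-hypercontractive.

Draw $x=(\bX,\bY)$ from $\pi$, and then $Z$ from $K(x,\cdot)$. The target can be written as
\[
\pi(x)\propto e^{\frac12x^T(W\otimes\ide)x}\prod_ie^{-f_i(x_i)-\frac{w_i}2\|x_i\|^2}.
\]
Multiplying by $\exp(-\frac12\|z-\Sigma^{1/2}x\|^2)$ cancels the first factor. The conditional density of $x$ given $Z=z$ is thus proportional to
\[
\prod_i\exp\Big(-f_i(x_i)-\frac{w_i+b}2\|x_i\|^2+\langle(\Sigma^{1/2}z)_i,x_i\rangle\Big).
\]
In particular, $\bX$ and $\bY$ are independent given $Z$. For an integrable function $h$ of $\bX$ alone, it follows that
\[
\E[h\,|\,\bY]=\E\big[\E[h\,|\,Z]\,\big|\,\bY\big]=\E[(K^*h)(Z)\,|\,\bY]=\E[KK^*h\,|\,\bY].
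\]
Since $P_\bX=\E[\,\cdot\,|\bY]$ and $P_\bY=\E[\,\cdot\,|\bX]$, this says that $P_\bX P_\bY=P_\bX KK^*P_\bY$. Hence $P_\bX P_\bY$ is $\gamma_0^2$-hypercontractive, and so is its adjoint $P_\bY P_\bX$. The product $(P_\bY P_\bX)(P_\bX P_\bY)=P_\bY P_\bX P_\bY$ is then $\gamma_0^4$-hypercontractive. We conclude by \eqref{eq:alternating} and Lemma \ref{lem:hc}.
\end{proof}

On every bipartite graph, this rate is optimal up to replacing $\lambda$ by $2\lambda$. Indeed, take $f_i=\frac{b+\lambda-w_i}2\|\cdot\|^2$. Then $A=(b+\lambda)\ide-W\succeq\lambda\ide$, so LSI($\lambda$) holds. Here $\rho=b/(b+\lambda)$, and Corollary \ref{cor:bip} shows that the factor $(1+\lambda/b)^{-4k}$ is attained.

\section{Discussion}\label{sec:discussion}

We have determined the optimal contraction constant of the Gibbs sampler for \eqref{eq:target} under Assumption \ref{as:convex}, for every graph and every schedule. We have also obtained dimension-free rates for non-convex potentials and for general interactions. All the results assume exact sampling from the conditional distributions. The LSI is imposed on the joint target, and not on the individual factors $e^{-f_i}$. The following questions remain open.
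\begin{itemize}
\item Does an LSI alone give a linear rate for \eqref{eq:target} on graphs with odd cycles? The factorization in Theorem \ref{thm:lsi} uses the presence of exactly two blocks.
\item Is the factor $N$ needed for dense interactions when $\kappa$ is much smaller than $N$? Proposition \ref{prop:lower} does not cover this range.
\item Is the Gaussian model also the worst case for the random scan? Its kernel is a mixture over schedules, and Lemma \ref{lem:lip} applies to one schedule at a time.
\end{itemize}

\appendix

\section{Supplementary lemmas}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:hc}}\label{app:hc}
\begin{proof}
(a) For bounded $h$, the norm $\|h\|_{L^p(\pi K)}$ is continuous in $p$. This gives the boundary case $p-1=\gamma(q-1)$ for the stated class of functions. Any non-negative $h\in L^p(\pi K)$ is an $L^p$ limit of functions $h_n$ in that class. Then $Kh_n\to Kh$ in $L^p(\pi)$, and almost everywhere along a subsequence. Fatou's lemma gives \eqref{eq:hc} for $h$. For signed $h$, use $|Kh|\le K|h|$.

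(b) The norm of $K:L^p\to L^q$ equals the norm of $K^*:L^{q'}\to L^{p'}$. Since $p'-1=1/(p-1)$, the conditions $p-1\ge\gamma(q-1)$ and $q'-1\ge\gamma(p'-1)$ are equivalent. For the composition, let $p-1>\gamma_1\gamma_2(q-1)$. Choose $r>1$ with $r-1\ge\gamma_1(q-1)$ and $p-1\ge\gamma_2(r-1)$. Then $\|K_1K_2h\|_{L^q}\le\|K_2h\|_{L^r}\le\|h\|_{L^p}$, and (a) applies.

(c) Let $h=\rd\mu/\rd\pi$, so that $\rd(\mu P)/\rd\pi=P^*h$. Suppose first that $\gamma>0$. For $q>1$, part (b) gives
\[
\frac1qR_q(\mu P\|\pi)=\frac{\log\|P^*h\|_q}{q-1}\le\frac{\gamma\log\|h\|_p}{p-1}=\frac\gamma pR_p(\mu\|\pi).
\]
If $h$ is bounded, letting $q\downarrow1$ gives the case $q=1$. For general $h$, let $\mu_n$ have $\pi$-density proportional to $\min(h,n)$. Then $\KL(\mu_n\|\pi)\to\KL(\mu\|\pi)$, and $\mu_nP\to\mu P$ in total variation. The claim follows from the lower semicontinuity of the KL divergence.

If $\gamma=0$ and $h$ is bounded, then $\|P^*h\|_2\le\lim_{s\downarrow1}\|h\|_s=1=\|P^*h\|_1$, which forces $P^*h=1$. By the same truncation, $\mu P=\pi$ for every $\mu\ll\pi$.
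\end{proof}

\subsection{Proof of Lemma \ref{lem:coupling}}\label{app:coupling}
\begin{proof}
Suppose first that $\phi$ has a Lipschitz gradient. Let
\[
\rd Z_t=(\xi-aZ_t-\nabla\phi(Z_t))\,\rd t+\sqrt2\,\rd B_t,\qquad Z_0=0,
\]
and define $Z'_t$ in the same way with $\xi'$ and the same Brownian motion. The difference $E_t=Z_t-Z'_t$ is continuously differentiable. Since $\nabla\phi$ is monotone,
\[
\frac12\frac{\rd}{\rd t}\|E_t\|^2\le-a\|E_t\|^2+\|\xi-\xi'\|\,\|E_t\|\le-\frac a2\|E_t\|^2+\frac{\|\xi-\xi'\|^2}{2a}.
\]
As $E_0=0$, Gr\"onwall's inequality shows that $(Z_t,Z'_t)$ stays in the closed set
\[
\mathcal C=\{(u,u'):\|u-u'\|\le\|\xi-\xi'\|/a\}.
\]
By strong convexity, the laws of $Z_t$ and $Z'_t$ converge weakly to $\nu_\xi$ and $\nu_{\xi'}$ as $t\to\infty$. The joint laws are therefore tight. Any limit point is a coupling supported on $\mathcal C$.

For general $\phi$, consider the Moreau envelopes $\phi_n(u)=\inf_v\{\phi(v)+\frac n2\|u-v\|^2\}$. They are convex, have Lipschitz gradients, and increase pointwise to $\phi$. The corresponding unnormalized densities are dominated by the one for $n=1$. Hence the corresponding measures converge to $\nu_\xi$ and $\nu_{\xi'}$ in total variation. A weak limit point of their couplings is again supported on $\mathcal C$.
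\end{proof}

\section{Lower bound for the systematic scan}\label{app:lower}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Put $c=(\kappa-1)/N$ and $\epsilon=1/c\le1$, and let $\mathbf G=\mathbf G_N\cdots\mathbf G_1$. By \eqref{eq:gauss}, some translate $\mu\ne\pi$ of $\pi$ satisfies $\KL(\mu P^k\|\pi)=\|\mathbf G^k\|_\bA^2\,\KL(\mu\|\pi)$. Moreover, $\|\mathbf G^k\|_\bA\ge|g|^k$ for every complex eigenvalue $g$ of $\mathbf G$. It suffices to find an eigenvalue with $|g|^{-2}\le1+128\epsilon/N^2$.

Let $\omega$ be the $N$-th root of unity with the smallest positive argument, so that $|\omega-1|<7/N$. On the complex disk $|y-1|\le8/N$, define
\[
\Phi(y)=\omega\,\big(1+\epsilon(1-y)\big)^{1/N},
\]
using the principal branch. There $|\epsilon(1-y)|\le1/2$, because $N\ge16$. The derivative of $\zeta\mapsto(1+\zeta)^{1/N}$ has modulus at most $2/N$ for $|\zeta|\le1/2$. Hence $|\Phi(y)-\omega|\le1/N$, and $\Phi$ maps the disk into itself. By Brouwer's theorem it has a fixed point $y$, and $y\ne1$ because $\Phi(1)=\omega$. Thus
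\begin{equation}\label{eq:root}
y^N=1+\epsilon(1-y),\qquad0<|1-y|\le8/N.
\end{equation}

Let $z_j=y^{-j}$ and $g=y^{-N}$. For $j=1,\dots,N$, \eqref{eq:root} gives
\[
(1+c)gz_j+c\sum_{i<j}gz_i+c\sum_{i>j}z_i
=y^{-j-N}\Big(1+c\sum_{l=0}^{N-1}y^l\Big)=y^{-j-N}(1-c\epsilon)=0.
\]
These are the Gauss--Seidel equations for $\mathbf Gz=gz$, so $g$ is an eigenvalue. As $\mathbf G$ is a product of $\bA$-orthogonal projections, $|g|\le1$, that is, $|y|\ge1$. It follows that $2\,\mathrm{Re}(1-y)=|1-y|^2+1-|y|^2\le|1-y|^2$. Using \eqref{eq:root} again,
\[
|g|^{-2}=|1+\epsilon(1-y)|^2\le1+(\epsilon+\epsilon^2)|1-y|^2\le1+\frac{128\epsilon}{N^2}=1+\frac{128}{N(\kappa-1)}.\qedhere
\]
\end{proof}

\end{document}
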